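# Optimal range of non-orthogonal orbitals for a given spilling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spilling measures the part of the plane-wave eigenstates that a localized basis misses. We determine how wide the orbitals must be to bring it below $\epsilon$. In an insulator with gap $2\delta$, truncated Wannier functions achieve this with a width of order $\delta^{-1}\ln(1/\epsilon)$. We prove that (*i*) a basis with the same number of orbitals reaches spilling and band errors below $\epsilon$ with width $O(\ln^2(1/\delta)\ln(1/\epsilon))$; (*ii*) near a Dirac transition, with one orbital per band and overlap condition number at most $\epsilon^{-\beta}$, the least possible width is $[\delta^{-1}e^{-\Theta(\sqrt\beta)}+\Theta(\ln(1/\delta))]\ln(1/\epsilon)$; and (*iii*) for a dimerized chain with no restriction on the overlap, it is $\pi^{-2}\ln(1/\delta)\ln(1/\epsilon)$ to leading order. The construction also applies to metals.

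**Keywords:** electronic band structure; localized orbitals; Wannier functions

---

Confining the orbitals of a basis makes a calculation cheaper and the basis less complete. This paper quantifies that compromise and shows that it is governed by a third quantity, the conditioning of the overlap matrix.

Sánchez-Portal, Artacho and Soler [1] introduced the spilling and minimized it to optimize atomic orbitals against a plane-wave calculation. They observed that it grows when the orbitals are contracted. Later schemes have enlarged the variational freedom and added kinetic-energy weights [2], and the choice of criterion has been studied mathematically [3]. These works do not determine how small the minimum can be for a given range.

The rigorous estimates known to us come from Wannier functions. These decay exponentially [4,5], over a length that can be of order $1/\delta$ [6], so cutting their tails gives a width $O(\delta^{-1}\ln(1/\epsilon))$. Non-orthogonal orbitals have long been known to be more compact in practice [7]. He and Vanderbilt [8] asked whether they have a shorter decay length. Their constructions, which lie exactly in the band, improve only the power-law prefactor.

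In the present work the orbitals are allowed to leave the band slightly, and the gap dependence then drops from $1/\delta$ to a logarithm or its square. The reason is that a span is unchanged when all Bloch sums are multiplied by a scalar $q(\mathbf k)$. We approximate the density matrix by a quotient and discard its denominator.

Several ingredients have precedents. A scalar factor that softens a branch point appears in Ref. 8, and dyadic groups of poles are used to expand the Fermi operator [9]. In lattice models, rational projectors describe Gaussian tensor networks and compactly supported Wannier-type functions [10]. A product of two logarithms was obtained heuristically for the number of virtual modes of a critical chain [11]. Our lower bounds adapt an integral inequality of Newman [12].

We consider $H=-\nabla^2+V$ in dimension $d\le3$, with lattice $\mathbb Z^d$ and cell $\Omega=[0,1)^d$. Other Bravais lattices change only the constants. The potential is real, periodic and self-adjoint, with $\|e^{\boldsymbol\theta\cdot\mathbf r}Ve^{-\boldsymbol\theta\cdot\mathbf r}\|\le v$ for $|\boldsymbol\theta|\le1$. This includes bounded nonlocal pseudopotentials of finite range. The plane-wave reference is taken to be converged, with bands $E_\alpha(\mathbf k)$ and states $\psi_\alpha(\mathbf k)$.

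Bloch sums $\phi(\mathbf k)=\sum_{\mathbf n}e^{-i\mathbf k\cdot\mathbf n}\phi(\mathbf r+\mathbf n)$ are regarded as elements of $L^2(\Omega)$. We write $\|\cdot\|_+$ for the $H^1(\Omega)$ norm of a function, and for the norm from $L^2$ to $H^1$ of an operator. Let $S(\mathbf k)$ be the overlap matrix of a basis and $P(\mathbf k)$ the projector on its span. For $N$ bands with projector $\Pi(\mathbf k)$, the spilling $\mathcal S$ is the zone average of

$$s(\mathbf k)=\frac1N\,\mathrm{Tr}\,[\Pi(\mathbf k)(1-P(\mathbf k))].\tag{1}$$

A basis has *width* $L$ if each orbital vanishes outside some cube of side $L$. Its *condition number* $\kappa$ is the ratio of the largest to the smallest eigenvalue of $S(\mathbf k)$ over the whole zone.

Fix an energy $\mu$ and $0<\delta\le1/4$. The *target states* are those with $E_\alpha\le\mu-\delta$, and $\Pi_+(\mathbf k)$ projects on the states with $E_\alpha<\mu+\delta$. In an insulator we take $\mu$ at midgap, so that both sets are the occupied states. In a metal we take $\mu-\delta$ at the Fermi level. Positive constants $c,C$ may depend on the lattice, on $v$ and on a bound for $|\mu|$. They never depend on $\delta$, $\epsilon$ or the basis.

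The construction starts from a *seed* $g$ of $M$ orbitals per cell and width $L_0$, for instance an atomic basis optimized as in Ref. 1. It must be linearly independent and miss no low-lying state entirely. Precisely, after rescaling, there must be a $\sigma>0$ such that at every $\mathbf k$

$$\sigma|\xi|\le\|g(\mathbf k)\xi\|\le\|g(\mathbf k)\xi\|_+\le|\xi|\qquad(\xi\in\mathbb C^M),\tag{2}$$

and each $\psi$ in the range of $\Pi_+$ equals $\Pi_+g\xi$ for some $|\xi|\le\|\psi\|/\sigma$. An insulator with $N$ occupied bands always has a seed with $M=N$. Indeed, time-reversal symmetry gives a smooth periodic frame for $d\le3$ [5], and its Wannier functions can be cut off.

**Result (*i*).** *Let $0<\epsilon\le1/2$ and $\Lambda=\ln[1/(\epsilon\sigma\delta)]$. For every integer $p\ge0$ with $2^p\delta\le1$ there is a basis of $M$ orbitals in $H^1$ with*

$$L\le L_0+C\Lambda\,\frac{(p+1)^2}{2^p\delta},\qquad \ln\kappa\le C\Lambda\,(p+1)^2 .\tag{3}$$

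*At every $\mathbf k$, each target state has spilling at most $\epsilon$, and the corresponding band computed in this basis lies in $[E_\alpha,E_\alpha+\epsilon]$. The largest $p$ gives $L\le L_0+C\Lambda\ln^2(1/\delta)$.*

*Suppose in addition that, for a finite set $Z$ of wave vectors,*

$$|E_\alpha(\mathbf k)-\mu|\ge c_1\,\mathrm{dist}(\mathbf k,Z)^\nu\quad\text{for all }\alpha,\mathbf k .\tag{4}$$

*Then the same accuracy, and the bound (3) on $\kappa$ for the largest $p$, are obtained with*

$$L\le L_0+C\Lambda\ln(1/\delta),\tag{5}$$

*where the constants now also depend on $Z,c_1,\nu$.*

To prove this we first build a filter. Put $x=H-\mu$, $t_i=2^i\delta$ and $\tau=t_p$. Let $I_0=[0,\delta]$ and $I_i=[t_{i-1},t_i]$ for $1\le i\le p$. With $\vartheta$ the step function and $J$ an integer, define

$$F(x)=\vartheta(-x)+\frac1\pi\sum_{i=0}^p\int_{I_i}\frac{x}{x^2+t^2}\left[\frac{t_i^2-t^2}{x^2+t_i^2}\right]^Jdt,\tag{6}$$

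with $F(0)=1/2$ by continuity. The bracket lies in $[0,1]$, and is at most $3/4$ if $|x|\ge\delta$. Hence $0\le F\le1$, and

$$|F(x)-\vartheta(-x)|\le(3/4)^J\min(1/2,\,1/|x|)\qquad(|x|\ge\delta).\tag{7}$$

Summing a geometric series gives

$$F=F_\tau-\sum_{i=0}^pR_i,\qquad F_\tau=\frac12-\frac1\pi\arctan\frac x\tau,\qquad R_i=\sum_{j<J}\frac{a_{ij}\,x}{(x^2+t_i^2)^{j+1}},\tag{8}$$

where $a_{ij}=\pi^{-1}\int_{I_i}(t_i^2-t^2)^jdt\le\tau^{2j+1}$. Also $|R_i|\le\min(1/2,1/|x|)$, so $\|R_i\|_+\le C$ for real $\mathbf k$.

Next we continue these operators to complex $\mathbf k$. Let $\zeta$ be bounded and at distance at least $\tau$ from the spectrum of $x$. For real $\mathbf k$, both $\|(x-\zeta)^{-1}\|_+$ and the Hilbert–Schmidt norm of $(x-\zeta)^{-1}$ are at most $C/\tau$. The latter bound uses $E_\alpha\ge c\alpha^{2/d}-C$ and $d\le3$. Acting on periodic parts, the shift $\mathbf k\to\mathbf k+i\boldsymbol\theta$ changes $H$ by an operator of norm $O(|\boldsymbol\theta|)$ from $H^1$ to $L^2$. A Neumann series therefore extends both bounds, analytically, to the strip $|\mathrm{Im}\,\mathbf k|\le c\tau$.

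Now $F_\tau$ is the integral of $(\zeta-x)^{-1}/2\pi i$ along the polygon $i\tau,\ -b+i\tau,\ -b-i\tau,\ -i\tau$, with $b=v+|\mu|+1$. It is thus analytic in the strip, with $\|F_\tau\|_+\le C/\tau$. Likewise $Y=(x^2+\tau^2)^{-1}$ satisfies $\|\tau^2Y\|_{\rm tr}\le C$ and $\|\tau xY\|_+\le C$ there.

The singularities of $R_i$ are removed by the Fredholm determinant

$$\Delta_i(\mathbf k)=\det(1+K_i),\qquad K_i=-(\tau^2-t_i^2)Y .$$

For an analytic trace-class family $K$, both $\det(1+K)$ and $\det(1+K)\,(1+K)^{-1}$ are analytic and bounded by $\exp\|K\|_{\rm tr}$ [13]. Since $(x^2+t_i^2)^{-1}=Y(1+K_i)^{-1}$, the operator $W_i=\Delta_i^JR_i$ is analytic in the strip, with $\|W_i\|_+\le C^J$.

For real $\mathbf k$, writing $x_\alpha=E_\alpha-\mu$,

$$\Delta_i=\prod_\alpha\frac{x_\alpha^2+t_i^2}{x_\alpha^2+\tau^2},\qquad c\,4^{-n_0p}\le\Delta_i\le1 .\tag{9}$$

Here $n_0$ bounds the number of levels with $|x_\alpha|\le1$. Each of these contributes a factor of at least $4^{-p}$, and the others contribute at least $\prod(1+x_\alpha^{-2})^{-1}\ge c$.

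We also need to cut off tails. Let $X(\mathbf k)$ be one of the above operators, or a combination of them that is analytic in the strip with $\|X\|_+\le X_0$. Apply it in real space to a normalized function supported in one cell. Shifting the Fourier integral shows that the result has $H^1$ norm at most $X_0e^{-c\tau n}$ in a cell at distance $n$. Multiply the result by a Lipschitz cutoff that falls from one to zero between distances $\ell$ and $\ell+1$, and extend by translation and linearity. This defines a periodic operator $\tilde X$ with values in $H^1$. It increases widths by at most $2\ell+C$, and for real $\mathbf k$

$$\|\tilde X(\mathbf k)-X(\mathbf k)\|_+\le CX_0\,\tau^{-d}e^{-c\tau\ell}.\tag{10}$$

For a scalar function, truncating the Fourier series gives the same estimate.

The orbitals can now be written down. Take $\eta=c_0\sigma\epsilon$ and $J=\lceil C_0\Lambda\rceil$, with $c_0$ small and $C_0$ large, and let $q=\prod_i\Delta_i^J$. By (8), $qF$ is analytic in the strip and bounded by $C^{J(p+1)}/\tau$. By (9), $e^{-CJ(p+1)^2}\le q\le1$ for real $\mathbf k$. Set

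$$\phi=\big[\widetilde{qF}+2\eta\,\tilde q\,\big]\,g,\qquad \ell=CJ(p+1)^2/\tau .$$

This basis has the width claimed in (3), and (10) gives

$$\phi(\mathbf k)/q(\mathbf k)=(F+2\eta)\,g(\mathbf k)+e(\mathbf k),\qquad\|e(\mathbf k)\xi\|_+\le\eta\sigma|\xi| .\tag{11}$$

Because $0\le F\le1$, the singular values of $\phi/q$ lie between $\eta\sigma$ and $2$. Thus $\kappa\le(2/\eta\sigma)^2(\max q/\min q)^2$, which is the second bound in (3).

Let $\psi$ be a normalized combination of target states, and let $\xi$ be the solution of least norm of $\Pi_+g\xi=\psi$. Then

$$Fg\xi-\psi=(F-1)\psi+F(1-\Pi_+)g\xi .$$

By (7) and (11), $\|\phi\xi/q-\psi\|_+\le C\eta/\sigma=Cc_0\epsilon$. This bounds the spilling. The map $\psi\mapsto\phi\xi/q$ is linear and injective, and changes Rayleigh quotients by at most $Cc_0\epsilon$. The min–max principle then gives the statement on the bands.

It remains to prove (5). Take the largest $p$, so that $\tau>1/2$ and the strip has a fixed width. By (4) and (9), $\Delta_i\ge c\,\mathrm{dist}(\mathbf k,Z)^{\nu'}$ for a fixed integer $\nu'\ge2n_0\nu$.

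Truncate the Fourier series of $\Delta_i$ at order $\ell_0$. The error and its first $\nu'$ derivatives are $O(e^{-c\ell_0})$. Add a real trigonometric polynomial, from a fixed finite-dimensional space, that cancels the derivatives of the error of order below $\nu'$ at the points of $Z$. The remaining error is at most $Ce^{-c\ell_0}\mathrm{dist}(\mathbf k,Z)^{\nu'}$, which is below $\Delta_i/2$ for a constant $\ell_0$. Doubling the approximation, we obtain trigonometric polynomials $T_i$ of *bounded degree* with $\Delta_i\le T_i\le3\Delta_i$.

Put $\omega_i=1-\Delta_i/T_i\in[0,2/3]$, so that $R_i=W_iT_i^{-J}(1-\omega_i)^{-J}$. Keep the first $13J$ terms of the binomial series of the last factor. Comparison with the same series at $\omega=5/6$ bounds the relative error by $(4/5)^{13J}6^J\le e^{-J}$. Within this error $R_i=W_i'/T_i^{14J}$, where $W_i'$ is analytic in the strip and bounded by $C^J$.

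Since $T_i\ge c\,4^{-n_0p}$, it suffices to cut off $F_\tau$ and each $W_i'$ at $\ell=CJ(p+1)$. We then set

$$q=\prod_iT_i^{14J},\qquad\phi=\Big[q\tilde F_\tau-\sum_i qT_i^{-14J}\,\tilde W_i'+2\eta q\Big]g .$$

All the scalar factors are trigonometric polynomials of degree at most $CJ(p+1)$, so (5) holds. Equation (11) holds again, and $\max q/\min q\le e^{CJ(p+1)^2}$. The rest of the argument is unchanged, and Result (*i*) is proved.

We now show that these estimates cannot be essentially improved. Call $H_m=H_0+mV_1$, with $V_1$ a bounded real periodic potential, a *Dirac family* if it has the following properties.

- At $m=0$, an energy $\mu_0$ is attained only on a finite set $Z$ of wave vectors.
- At some $\mathbf k_0\in Z$ this level is exactly twofold. It is formed by bands $N$ and $N+1$, which separate linearly in some direction.
- For small $m\ne0$, these two bands are separated by a gap $2\delta\ge c|m|$.

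The standard examples are the dimerized chain treated below and a honeycomb crystal with a sublattice potential [14]. Levels move by $O(|m|)$, so $\delta$ is comparable to $|m|$ and the midgap energy is $\mu=\mu_0+O(\delta)$. From here on, constants may depend on the family.

Let $L(\epsilon,\beta)$ be the infimum of the widths of all bases of $N$ orbitals per cell with $\mathcal S\le\epsilon$ and $\kappa\le\epsilon^{-\beta}$. The value $\beta=\infty$ means that the overlap is unrestricted.

**Result (*ii*).** *In a Dirac family, let $\delta$ be sufficiently small and $0<\beta\le\infty$. For all sufficiently small $\epsilon$,*

$$c\left[\frac{e^{-C\sqrt\beta}}{\delta}+\ln\frac1\delta\right]\le\frac{L(\epsilon,\beta)}{\ln(1/\epsilon)}\le C\left[\frac{e^{-c\sqrt\beta}}{\delta}+\ln\frac1\delta\right].\tag{12}$$

*The constants do not depend on $\delta$ or $\beta$. The lower bound also holds for $\beta=0$, that is, for orthonormal orbitals.*

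For the upper bound we first check (4). At $m=0$ and $\mu=\mu_0$, the real-analytic function $\det[x^2/(x^2+1)]$ vanishes only on $Z$ and is at most $x_\alpha^2$ for every $\alpha$. Łojasiewicz's inequality [15] bounds such a function below by a constant times a power of the distance to its zero set. This gives (4) at $m=0$. For $m\ne0$,

$$|E_\alpha-\mu|\ge\max\{\delta,\ c\,\mathrm{dist}(\mathbf k,Z)^\nu-C\delta\},$$

so (4) holds uniformly in $m$.

Fix a seed with $M=N$. For small $\epsilon$ we have $\Lambda\le2\ln(1/\epsilon)$ and $L_0\le\ln(1/\epsilon)$, so Result (*i*) gives $\ln\kappa\le C'(p+1)^2\ln(1/\epsilon)$. Choose the largest allowed $p$ with $C'(p+1)^2\le\beta$. If $2^p\delta>1/2$, use (5). Otherwise use (3), noting that then $(p+1)^22^{-p}\le Ce^{-c\sqrt\beta}$.

If $\beta<C'$ there is no such $p$, and we use the classical construction. The projector $\Pi$ is analytic in a strip of width $c\delta$, and $\phi=\tilde\Pi g$ has $L\le L_0+C\Lambda/\delta$ and $\kappa\le16/\sigma^2$. This completes the upper bound.

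The lower bound rests on the following form of Newman's inequality. Let $h>0$, $y=h\sinh t$ and $f=\sqrt{y^2+h^2}=h\cosh t$. Let $A(y)$ and $D(y)\not\equiv0$ be polynomials of degree at most $n$. *If $|A/(fD)-1|\le\gamma\le1$ for $|t|\le t_*$, outside a set of measure $1/2$, then*

$$\pi^2(n+1)\ge(2t_*-1)\ln(1/\gamma).\tag{13}$$

To see this, put $u=e^t$ and $\rho=(A-fD)/(A+fD)$. There is a symmetric set $E=-E$ of measure at least $2t_*-1$ on which $|\rho|\le\gamma$. The function $\Gamma(u)=u^{n+1}(A-fD)$ is a nonzero polynomial of degree at most $2n+2$. The substitution $u\to-1/u$ fixes $y$ and reverses $f$, so

$$|\rho(u)\rho(1/u)|=\left|\frac{\Gamma(u)\,\Gamma(1/u)}{\Gamma(-u)\,\Gamma(-1/u)}\right| .$$

By the symmetry of $E$,

$$\int_E\ln|\rho|\,dt=\sum_{\Gamma(a)=0}\int_E\ln\left|\frac{u-a}{u+a}\right|dt .$$

For $a\neq0$ the integrand is at least $\ln|\tanh[(t-\ln|a|)/2]|$, a negative function whose integral over the whole line is $-\pi^2/2$. A root $a=0$ contributes nothing. The sum is therefore at least $-\pi^2(n+1)$, which proves (13).

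To apply (13), let $Q$ be the projector on bands $N$ and $N+1$, and let $B=[H-(E_N+E_{N+1})/2]Q$. Near $(\mathbf k_0,m=0)$ these operators are analytic, and so is $w=\frac12\mathrm{Tr}B^2=(E_{N+1}-E_N)^2/4$. The Hessian of $w$ in $\mathbf k$ is nonnegative and nonzero, so $\partial^2w>0$ along some axis, say $k_1$. In the variable $y=\tan[(k_1-k_{0,1})/2]$, the Weierstrass preparation theorem gives

$$w=U\,[(y-y_0)^2+h^2].$$

Here $U>0$ is analytic, and $y_0$ and $h^2$ are real functions of $m$ and of the transverse components $\mathbf k_\perp$.

Restrict $\mathbf k_\perp$ to within $\delta$ of its value at $\mathbf k_0$. Then $\delta^2\le w\le C(y^2+\delta^2)$. Evaluating at $y=y_0$ and at $y=0$ gives $c\delta\le h\le C\delta$. We shift $y$ by $y_0$. The operator $\hat B=B/\sqrt U$ is analytic and bounded in a fixed disc $|y|\le y_1$, and for real $y$ its nonzero eigenvalues are $\pm f$.

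Now take any basis of $N$ orbitals with $\mathcal S\le\epsilon$, and define

$$r=-\mathrm{Tr}(\hat BP)=f\,\big[\langle\psi_N|P|\psi_N\rangle-\langle\psi_{N+1}|P|\psi_{N+1}\rangle\big].$$

The first matrix element is at least $1-Ns$. The second is at most $\mathrm{Tr}P-\mathrm{Tr}\,\Pi P\le Ns$. Hence $|r/f-1|\le2Ns$.

Among the allowed $\mathbf k_\perp$ there is a line on which $\int s\,dk_1\le C\epsilon\delta^{1-d}$. Since $dy\ge h\,dt$, Markov's inequality gives, on this line and for $|y|\le y_1$,

$$|r/f-1|\le C\epsilon\delta^{-d}\quad\text{outside a set of $t$-measure }1/2 .\tag{14}$$

Along the line, each Bloch sum is a phase times a polynomial of degree at most $L+1$ in $e^{-ik_1}$. Therefore $D=\det S$ and $DP$ are trigonometric polynomials of degree at most $N(L+1)$. Moreover $D\not\equiv0$, since otherwise $s\ge1/N$ on the whole line. It follows that $P$ is rational in $y$, of degree at most $2N(L+1)$.

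Replace $\hat B$ by its Taylor polynomial of degree $C\ln(1/\epsilon\delta)$. The error on $|y|\le y_1/2$ is at most $\epsilon\delta$, so (14) is preserved. We can then use (13) with $n\le2N(L+1)+C\ln(1/\epsilon\delta)$ and $t_*\ge\ln(1/\delta)-C$. For small $\epsilon$ it gives

$$\frac{NL}{\ln(1/\epsilon)}\ge\frac1{\pi^2}\ln\frac1\delta-C ,\tag{15}$$

whatever the condition number.

If $\kappa\le\epsilon^{-\beta}$, the degree can be lowered by working on a shorter interval. Normalize the basis so that $1\le S\le\kappa$. For real $k_1$ we then have $1\le D\le\kappa^N$ and $\|DP\|_{\rm tr}\le N\kappa^N$. A trigonometric polynomial of degree $n'$ exceeds its real supremum by at most the factor $e^{n'|\mathrm{Im}\,k_1|}$. Hence the analytic functions $D$ and $rD$ are bounded by $\epsilon^{-C(\beta+1)}$ in the disc

$$|y|\le\frac{\ln(1/\epsilon)}{L}\equiv he^{2\lambda}.$$

By (15), this disc lies inside $|y|\le y_1$ when $\delta$ is small.

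Suppose that $\lambda\ge1$. On the smaller disc $|y|\le he^\lambda$, the Taylor polynomials of $D$ and $rD$ of degree $n$ have error at most $\epsilon\delta$ if

$$n+1=\lceil C(\beta+1)\ln(1/\epsilon)/\lambda\rceil .$$

Because $D\ge1$ on the real axis, their quotient still satisfies (14). Apply (13) with $\gamma=\sqrt\epsilon$ and $t_*=\mathrm{arsinh}\,e^\lambda\ge\lambda+\frac12$. It gives $\pi^2(n+1)\ge\lambda\ln(1/\epsilon)$, and therefore $\lambda\le C\sqrt{\beta+1}$. This last bound is trivial if $\lambda<1$. In both cases

$$L\ge c\,\delta^{-1}e^{-C\sqrt\beta}\ln(1/\epsilon).$$

Together with (15), this proves Result (*ii*).

Finally, the constant in (15) is exact for a dimerized chain. By this we mean a Dirac family with $d=N=1$ whose two lowest bands touch, at $m=0$, only at $k=\pi$ and are separated from all higher bands. An example is $V=V_0\cos4\pi r+m\cos2\pi r$ with fixed small $V_0\ne0$. At $m=0$ the period is $1/2$, and the isolated lowest band folds into two bands that cross with nonzero slope. The matrix element of $\cos2\pi r$ between the crossing states tends to $1/2$ as $V_0\to0$, so the gap opens linearly in $|m|$.

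**Result (*iii*).** *For a dimerized chain with small $\delta$, and all sufficiently small $\epsilon$,*

$$\left|\frac{L(\epsilon,\infty)}{\ln(1/\epsilon)}-\frac1{\pi^2}\ln\frac1\delta\right|\le C .\tag{16}$$

Only the upper bound remains to be proved. Now $Q$, $B$ and $w$ are periodic and analytic in a fixed strip. If the strip is narrow enough, $w$ has exactly two zeros per period in it for small $m$, by Rouché's theorem. They are not real, and $w$ is real and even, so they lie at $\pi\pm ih$. Thus

$$w=Uz,\qquad z=2\cos k+2\cosh h,$$

where $U$ is analytic and $|U|$ is bounded above and below in a narrower fixed strip. Setting $k=\pi$ shows that $h$ is comparable to $\delta$. With $\hat B=B/\sqrt U$ we have $\Pi=(Q-\hat B/\sqrt z)/2$.

For real $k$, $\sqrt z$ ranges over an interval whose endpoints have ratio $\tanh(h/2)$. Zolotarev's approximation of the sign function [16] provides polynomials $A,D$ of degree $n$, with $D\neq0$ on this range, such that

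$$\left|\sqrt z\,\frac{A(z)}{D(z)}-1\right|\le4\exp\left[-\frac{\pi^2n}{\ln(4\coth(h/2))}\right].$$

Take the least $n$ for which the right side is at most $\eta=c\sigma\sqrt\epsilon$. Cut off $Q$ and $\hat B$ as in (10), with error $\eta\delta$, and define

$$\phi=\big[D(z)\,\tilde Q-A(z)\,\tilde{\hat B}\big]\,g .$$

Since $|A/D|\le C/\delta$, we get $\phi/2D=\Pi g+O(\eta)$, and hence $\mathcal S\le\epsilon$. The width is at most $L_0+2n+C\ln(1/\eta\delta)$. Inserting $n=\lceil\pi^{-2}\ln(4\coth(h/2))\ln(4/\eta)\rceil$ gives (16).

The results have a definite scope. The constructed orbitals are general confined functions, like the support functions of order-$N$ methods, and need not be a radial function times one spherical harmonic. The lower bounds apply to orbitals of any shape, but assume one orbital per band. The large reductions in width require ill-conditioned overlaps, and (12) shows that no other optimization can avoid this. In particular, at fixed $\kappa$, truncated Wannier functions are optimal in a Dirac family up to a constant factor. We have not optimized the constants in (12) or made numerical tests. Whether the second logarithm is needed when (4) fails is left open.

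In summary, we have (*i*) constructed bases of fixed size with arbitrarily small spilling and band errors, whose width grows only polylogarithmically in the inverse gap, (*ii*) proved upper and lower bounds of the same form relating width, spilling and conditioning near a Dirac transition, and (*iii*) found the exact leading constant for a dimerized chain. For approximate bases this answers the question of Ref. 8: non-orthogonality shortens the decay length of the error itself, from $1/\delta$ to $\ln(1/\delta)$.
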